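\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\P{\mathcal{P}}
\def\G{\mathcal{G}}
\begin{document}

\begin{center}
{\LARGE\bf Center conditions: pull-backs and the Fermat curve}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Zare states that pull-backs of plane polynomial differential
equations by polynomial maps form an irreducible component of the space of
equations of given degree with a center. We give a short proof. The tools are
the first Melnikov function, the connectedness of the space of tangency points,
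and the integrals of monomials along one cycle of the Fermat curve.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Write $\Omega^1_d$ for the vector space of forms $\omega=P\,dy-Q\,dx$ with
$P,Q\in\C[x,y]_{\le d}$, and $\F(d)$ for its projectivization. A zero of
$\omega$ is \emph{reduced} if the Jacobian of $(P,Q)$ does not vanish there. A
reduced zero is a \emph{center} if $\omega$ has a local holomorphic first
integral with a nondegenerate critical point at it. The foliations with a center
have the same closure $\M(d)\subset\F(d)$ in the usual and in the Zariski
topology (see \cite{LN,Mo1}), and the center problem asks for the irreducible
components of $\M(d)$. Dulac \cite{Du} found them for $d=2$. In arbitrary degree
one has the following result of Ilyashenko \cite{Il}.

\begin{theo}\label{ham}
The foliations given by exact forms make up an irreducible component of $\M(d)$.
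\end{theo}

Movasati \cite{Mo2} extended this to logarithmic foliations; see also \cite{GM}.
Pull-backs are another source of centers. Let $\P(a,n)$ be the closure of the
set of foliations given by
\[
F^*\alpha=P(R,S)\,dS-Q(R,S)\,dR,\qquad
\alpha\in\Omega^1_a,\quad F=(R,S),\quad R,S\in\C[x,y]_{\le n}.
\]
Our aim is a short proof of the main theorem of Zare \cite{Za}.

\begin{theo}\label{main}
Let $a\ge0$, $n\ge2$ and $d=an+n-1$. Then $\P(a,n)$ is an irreducible component
of $\M(d)$.
\end{theo}

Zare studies the tangent cone of $\M(d)$ at a Hamiltonian pull-back
$d(f\circ F)$. He uses the Dynkin diagram of $f\circ F$, Brieskorn modules,
relatively exact forms, and iterated integrals for the higher Melnikov
functions. The projective analogue by Zare and Tanab\'e \cite{ZT} also rests on
the Dynkin diagram and on Brieskorn modules. We use none of these tools, and no
statement from either paper.

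Our argument is a count of equations. We write a form near $d(f\circ F)$ as
$dG+s\theta$, and let $G$ vary as well as $\theta$. After division by $s$, the
center condition reduces on $s=0$ to the vanishing of an ordinary Abelian
integral. It suffices to show that the differentials of these integrals have
rank at least the codimension of $\P(a,n)$. Rank can only drop under
specialization, so we compute at $f\circ F=x^{d+1}+y^{d+1}$, where the
symmetries separate the monomials and each integral is a Beta integral.

Several ideas are borrowed. Continuing the first Melnikov function by monodromy
is Ilyashenko's method, and the use of a point lying on two components is from
\cite{Mo2,Za}. Blowing up the parameters of a deformation is used for related
purposes in \cite{GN,FGX}. Deducing conjugacy of vanishing cycles from
irreducibility is classical Lefschetz theory \cite{La}. The cycle on the Fermat
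curve is of the type introduced by Pham \cite{Ph}, and Movasati \cite{Mo3} bounds
codimensions of Hodge loci by ranks at the Fermat point.

In \S1 we state the monodromy theorem that we need and make the computation on
the Fermat curve. In \S2 we prove Theorem~\ref{main} for $a\ge1$. In \S3 we give
two consequences and treat $a=0$. The monodromy theorem is proved in \S4.

\section{Pull-backs of differential equations}

We identify $\M(d)$ and $\P(a,n)$ with their cones in $\Omega^1_d$; this does
not change codimensions. The cone $\P(a,n)$ is irreducible, being the closure of
the image of the polynomial map $(F,\alpha)\mapsto F^*\alpha$. Except in
\S\ref{azero} we assume $a\ge1$. Let $(u,v)$ be coordinates on the target of
$F$, and put
\[
m=a+1,\qquad N=mn=d+1,\qquad f_0=u^m+v^m,\qquad F_0=(x^n,y^n).
\]

\subsection{Tangent space}

Put $\psi_{kl}=x^ky^{l-1}dy$. The forms
\begin{equation}\label{basis}
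d(x^iy^j)\quad(i,j\ge0,\ 0<i+j\le N),\qquad
\psi_{kl}\quad(k,l\ge1,\ k+l\le N)
\end{equation}
are a basis of $\Omega^1_d$, because the $d\psi_{kl}$ are a basis of the
$2$-forms of degree at most $N-2$. Define
\begin{align*}
I&=\{(i,j)\in\Z^2: 0\le i,j<N-n,\ i+j\le N\}\setminus n\Z^2,\\
J&=\{(k,l)\in\Z^2: k,l\ge1,\ k+l\le N\}\setminus n\Z^2,
\qquad c=|I|+|J|.
\end{align*}

\begin{lem}\label{codim}
The codimension of $\P(a,n)$ is at most $c$.
\end{lem}

\begin{proof}
The differential of $(F,\alpha)\mapsto F^*\alpha$ at $(F_0,df_0)$ is
\[
(R_1,S_1,\alpha_1)\longmapsto m\,d\big(x^{N-n}R_1+y^{N-n}S_1\big)+F_0^*\alpha_1 .
\]
The first term yields every $d(x^iy^j)$ in \eqref{basis} with $i\ge N-n$ or
$j\ge N-n$. The second yields every form in \eqref{basis} whose index lies in
$n\Z^2$. Only $c$ basis vectors remain, and $\dim\P(a,n)$ is at least the rank
of the differential at any point.
\end{proof}

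\subsection{A family of Hamiltonian pull-backs}\label{family}

Let $B$ be the affine space of pairs $b=(f,F)$ obtained from $(f_0,F_0)$ by
adding arbitrary terms of lower degree to $f_0$ and to both components of $F_0$.
We denote $(f_0,F_0)$ by $0$, and put
\[
g_b=f\circ F=x^N+y^N+\text{terms of lower degree}.
\]
The monomials $x^iy^j$ with $i,j<d$ are a basis of
$\C[x,y]/(\partial_xg_b,\partial_yg_b)$, and in this basis multiplication by
$g_b$, or by its Hessian determinant, depends polynomially on $b$. So $g_b$ has
$d^2$ critical points counted with multiplicity, and its critical values are the
roots of a monic polynomial whose coefficients are polynomials in $b$. Let
$B^\circ\subset B$ be the Zariski open set where all critical points are
nondegenerate and the number of distinct critical values is maximal.

\begin{defi}
A critical point $p$ of $g_b$ is a \emph{tangency point} if $df$ does not vanish
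at $F(p)$. We write $Z$ for the set of all such pairs $(b,p)$, and $Z^\circ$ for
its part over $B^\circ$.
\end{defi}

Take $f=u^m+u+v^m+v$ and $F=(x^n+x+\kappa,\,y^n+y+\kappa)$ with $\kappa$
generic. Then all critical points of $g_b$ are nondegenerate, and the zeros of
$DF$ are tangency points. Both properties persist under perturbation, so
$B^\circ$ and $Z^\circ$ are not empty.

It follows that $\P(a,n)\subset\M(d)$. Indeed, let $(b,p)\in Z^\circ$ and let
$(F',\alpha)$ be near $(F,df)$. Then $F'^*\alpha$ has a reduced zero $p'$ near
$p$, and $\alpha$ does not vanish at $F'(p')$. Locally $\alpha$ is a unit times
some $d\varphi$, and the first integral $\varphi\circ F'$ shows that $p'$ is a
center. Thus an open set of parameters maps into the algebraic set $\M(d)$, and
hence all parameters do.

The curves $g_b=t$ cross the line at infinity transversally at $N$ fixed points.
By Ehresmann's theorem they form a fibre bundle over the set of $(b,t)$ with $t$
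a regular value of $g_b$, so cycles can be transported along paths in this set.
Let $\rho(b)$ be the largest modulus of a critical value of $g_b$. It is
continuous in $b$, and $\rho(0)=0$. The set
\[
U=\{(b,t)\in B\times\R: t>\rho(b)\}
\]
is contractible. Transport in $U$ therefore identifies each group
$H_1(g_b^{-1}(t),\C)$, $(b,t)\in U$, with
\[
H=H_1(\{x^N+y^N=1\},\C).
\]
We write $\gamma(b,t)$ for the class that corresponds to $\gamma\in H$.

\begin{defi}
For $(b,p)\in Z^\circ$, transport the vanishing cycle of $p$ along all paths of
regular values of $g_b$ that end at a real $t>\rho(b)$. The span of the
resulting classes is denoted by $V(b,p)\subset H$.
\end{defi}

Let $\G$ be the group generated by the exchange of $x$ and $y$ and by the
rotations $(x,y)\mapsto(\zeta x,\zeta'y)$, where $\zeta^N=\zeta'^N=1$. It acts
on $H$. Put $\zeta_k=e^{2\pi\sqrt{-1}/k}$,
\[
\sigma_1(x,y)=(\zeta_nx,y),\qquad\sigma_2(x,y)=(x,\zeta_Ny).
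\]
Let $A$ be the real arc $\{x,y\ge0,\ x^N+y^N=1\}$, oriented by increasing $y$.
One end of $A$ is fixed by $\sigma_1$ and the other by $\sigma_2$, so
\begin{equation}\label{cycle}
\gamma_0=(1-\sigma_1)(1-\sigma_2)A
\end{equation}
is a cycle. The following theorem is proved in \S4.

\begin{theo}\label{mono}
The space $V=V(b,p)$ is the same for all $(b,p)\in Z^\circ$. It is invariant
under $\G$ and contains $\gamma_0$.
\end{theo}

\subsection{Periods of the Fermat curve}

Let $W=\C[x,y]_{\le N}\times\Omega^1_d$. A cycle $\delta$ in a regular fibre of
$g_b$ defines a linear form on $W$,
\[
L_{b,\delta}(K,\eta)=\int_\delta\Big(\eta-K\,\frac{dR\wedge dS}{dg_b}\Big).
\]
Here the quotient is the restriction to the fibre of any local $1$-form $\beta$
with $dg_b\wedge\beta=dR\wedge dS$. When $\delta$ is transported,
$L_{b,\delta}$ varies holomorphically with $(b,t)$.

\begin{prop}\label{fermat}
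The linear forms $L_{0,\gamma(0,t)}$, with $\gamma\in V$ and $t>0$, span a space
of dimension at least $c$.
\end{prop}

\begin{proof}
Let $K$ be a combination of the $x^iy^j$ with $(i,j)\in I$, and let $\eta$ be a
combination of the $\psi_{kl}$ with $(k,l)\in J$. Such pairs form a subspace of
$W$ of dimension $c$. Suppose that all our linear forms vanish at $(K,\eta)$. We
show that $(K,\eta)=0$.

At $b=0$ we have
\[
x^iy^j\,\frac{dR\wedge dS}{dg_0}=\frac{n^2}{N}\,\psi_{i+n-N,\;j+n}.
\]
So the integrand of $L_{0,\delta}(K,\eta)$ is a combination
$\sum e_{kl}\psi_{kl}$ in which
\[
0<|k|<N,\qquad 0<l<N,\qquad (k,l)\notin n\Z^2 .
\]
The $e_{kl}$ with $k>0$ are the coefficients of $\eta$, and those with $k<0$ are
$-n^2/N$ times the coefficients of $K$.

The rotation $(\zeta,\zeta')$ multiplies $\psi_{kl}$ by $\zeta^k\zeta'^l$. Since
$V$ is invariant under rotations, the terms belonging to any one character
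already have total integral zero on every $\gamma(0,t)$ with $\gamma\in V$. At
most two terms share a character, and their indices $k$ differ by $N$. By
homogeneity the integral of $\psi_{kl}$ on $\gamma(0,t)$ is
$t^{(k+l)/N}\int_\gamma\psi_{kl}$, so these two terms carry different powers of
$t$. Hence
\[
e_{kl}\int_\gamma\psi_{kl}=0\qquad\text{for all $(k,l)$ and all }\gamma\in V .
\]
By \eqref{cycle},
\[
\int_{\gamma_0}\psi_{kl}
=(1-\zeta_n^k)(1-\zeta_N^l)\int_0^1(1-y^N)^{k/N}y^{l-1}\,dy .
\]
The last integral converges and is positive, so the period is nonzero when
$n\nmid k$. If $n\mid k$, then $n\nmid l$, and we use the image of $\gamma_0$
under the exchange of $x$ and $y$. For it the factor in front of the integral is
$\pm(1-\zeta_N^k)(1-\zeta_n^l)\ne0$. Thus every $e_{kl}$ is zero.
\end{proof}

\begin{coro}\label{rank}
There is $b\in B^\circ$ with the following property. Let $p$ be any tangency
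point of $g_b$, and let $\delta_t\subset g_b^{-1}(t)$ be its vanishing cycles,
for $t$ in any small punctured disc around $g_b(p)$. Then the forms
$L_{b,\delta_t}$ span a space of dimension at least $c$.
\end{coro}

\begin{proof}
Choose $c$ independent forms $L_{0,\gamma_\nu(0,t_\nu)}$ with
$\gamma_\nu\in V$. For $b\in B^\circ$ near $0$ we have $t_\nu>\rho(b)$, and the
forms $L_{b,\gamma_\nu(b,t_\nu)}$ are still independent. Since
$\gamma_\nu\in V(b,p)$, analytic continuation in $t$ shows that they vanish on
the common kernel of the $L_{b,\delta_t}$. That kernel therefore has codimension
at least $c$.
\end{proof}

\section{The first Melnikov function}

Fix $b=(f,F)$ as in Corollary~\ref{rank}, and put $g=g_b$. At each critical
point $p$ of $g$ choose coordinates $(z,w)$ with $g=g(p)+zw$, a small $r>0$, and
the transversal $\Sigma=\{z=r\}$. For $\omega$ near $dg$, lifting the circle
$|z|=r$ to the leaves of $\omega$ defines a holonomy map $h_{\omega,p}$ from a
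fixed small disc around $w=0$ in $\Sigma$ to $\Sigma$. The lifts depend
holomorphically on $\omega$ and on the starting point.

\begin{lem}\label{hol}
If $\omega\in\M(d)$ is near $dg$, then $h_{\omega,p}$ is the identity for some
critical point $p$ of $g$.
\end{lem}

\begin{proof}
The conclusion is a closed condition, so we may assume that $\omega$ has a
center. By B\'ezout's theorem the only zeros of $\omega$ are the $d^2$ zeros
near the critical points of $g$, so the center is near some $p$. By the stable
manifold theorem with parameters, one of its separatrices is a graph over
$|z|\le r$ close to $w=0$, and $h_{\omega,p}$ is the holonomy of this punctured
disc. A separatrix of a center has trivial holonomy. So $h_{\omega,p}$ is the
identity near one point, and hence everywhere.
\end{proof}

Put $\theta_0=R\,dS=F^*(u\,dv)$, which lies in $\Omega^1_d$ because $a\ge1$.
Consider the map
\[
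\tau:W\times\C\to\Omega^1_d,\qquad\tau(G,\theta,s)=dG+s\theta,
\]
near the point $o=(g,\theta_0,0)$. It is a submersion wherever $s\ne0$.

Let $t$ lie in a fixed small punctured disc around $g(p)$. Let $\lambda$ be the
lift of the circle $|z|=r$ to a leaf of $dG+s\theta$, starting at the point of
$\Sigma$ where $G=t$. Define
\[
\Phi_{p,t}(G,\theta,s)=\int_\lambda\theta .
\]
These functions are holomorphic on a common neighbourhood of $o$. Let $Y_p$ be
the set where $\Phi_{p,t}=0$ for all $t$. Since $dG=-s\theta$ along $\lambda$,
the increment of $G$ along $\lambda$ is $-s\,\Phi_{p,t}$. Lemma~\ref{hol}
therefore gives, near $o$,
\begin{equation}\label{incl}
\tau^{-1}(\M(d))\cap\{s\ne0\}\ \subset\ \bigcup_pY_p .
\end{equation}
For $s=0$ the path $\lambda$ is a loop in $\{G=t\}$, and $\Phi_{p,t}$ is, up to
sign, the first Melnikov function. At $o$ this loop is the vanishing cycle
$\delta_t$ of $p$.

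\begin{lem}\label{cut}
Near $o$, each $Y_p$ is empty or lies in a submanifold of codimension $c$.
\end{lem}

\begin{proof}
Suppose first that $df$ vanishes at $F(p)$. The Hessian determinant of $g$ at
$p$ is then that of $f$ times $\det DF(p)^2$, so $\det DF(p)\ne0$. Thus
$d\theta_0=e(z,w)\,dz\wedge dw$ with $e(0,0)\ne0$, and
\[
\Phi_{p,t}(o)=\int_{\delta_t}\theta_0
=-2\pi\sqrt{-1}\,e(0,0)\,(t-g(p))+O\big((t-g(p))^2\big).
\]
This is nonzero for some $t$, so $Y_p$ misses a neighbourhood of $o$.

Now let $p$ be a tangency point. We differentiate $\Phi_{p,t}$ at $o$ in a
direction $(K,\eta,0)$. The loop in $\{g+\epsilon K=t\}$ moves at $\epsilon=0$
with a velocity $\xi$ such that $dg(\xi)=-K$. If $d\theta_0=dg\wedge\beta$, then
$\iota_\xi d\theta_0$ restricts to $-K\beta$ on the fibre. So the derivative is
\[
\int_{\delta_t}\eta+\int_{\delta_t}\iota_\xi d\theta_0=L_{b,\delta_t}(K,\eta).
\]
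By Corollary~\ref{rank}, some $c$ of the functions $\Phi_{p,t}$ have independent
differentials at $o$. The implicit function theorem finishes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main} for $a\ge1$]
Let $X$ be an irreducible component of $\M(d)$ that contains $\P(a,n)$. For
small $s\ne0$ the form
\[
\tau(g,\theta_0,s)=F^*(df+s\,u\,dv)
\]
lies in $\P(a,n)$, and hence in $X$. By \eqref{incl} and Lemma~\ref{cut}, the
germ of $\tau^{-1}(X)$ at $(g,\theta_0,s)$ has codimension at least $c$. As
$\tau$ is a submersion there, Lemma~\ref{codim} gives
\[
\operatorname{codim}X\ \ge\ c\ \ge\ \operatorname{codim}\P(a,n).
\]
Since $X$ is irreducible, $X=\P(a,n)$.
\end{proof}

\section{Complements}

\subsection{Dimension and deformations}

The proof shows that $\P(a,n)$ has codimension exactly $c$. The forms
\eqref{basis} not indexed by $I$ or $J$ consist of $\binom{m+2}2-1+\binom m2$
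forms with index in $n\Z^2$ and $2\binom{n+2}2-6$ further exact forms. Adding
these and projectivizing gives the following.

\begin{coro}
For $a\ge1$, the dimension of $\P(a,n)\subset\F(d)$ is
$(a+1)(a+2)+(n+1)(n+2)-7$.
\end{coro}

We also recover the deformation form of the theorem stated in \cite{Za}.

\begin{coro}
Let $(F,\alpha)$ be generic. Let $\omega_\epsilon\in\Omega^1_d$ be a holomorphic
family with $\omega_0=F^*\alpha$ that has a center for all small $\epsilon$.
Then $\omega_\epsilon=F_\epsilon^*\alpha_\epsilon$ for a holomorphic deformation
$(F_\epsilon,\alpha_\epsilon)$ of $(F,\alpha)$ with the same degree bounds.
\end{coro}

\begin{proof}
A generic $F^*\alpha$ is a smooth point of $\P(a,n)$ and lies on no other
component of $\M(d)$. By generic smoothness the parametrization of $\P(a,n)$ is
a submersion at $(F,\alpha)$. Compose $\omega_\epsilon$ with a local section.
\end{proof}

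\subsection{The case $a=0$}\label{azero}

Here $\P(0,n)$ is the space of exact forms, so Theorem~\ref{main} is
Theorem~\ref{ham}. Our proof covers it with the following simplifications. Now
$f=u+v+\text{const}$, the set $I$ is empty, and every critical point is a
tangency point. In the example of \S\ref{family} take $f=u+v$. Take $\theta_0=0$
in \S2, and omit the term containing $K$ from $L_{b,\delta}$. In \S4 the
covector $\ell=(1,1)$ is fixed, so $Z$ is an affine space, and one takes
$b_\epsilon=0$ for all $\epsilon$. Nothing else changes.

\section{Picard--Lefschetz theory}

We need one classical fact \cite[\S2.1]{AGV}.

\begin{theo}\label{milnor}
Let $g$ be holomorphic near $0\in\C^2$, with an isolated critical point at $0$
and $g(0)=0$. Fix a small ball $\mathbb B$ around $0$, and then a small $t>0$.
If $\tilde g$ is close enough to $g$ and has only nondegenerate critical points
in $\mathbb B$, then $H_1(\mathbb B\cap\tilde g^{-1}(t))$ is generated by the
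vanishing cycles of these points, transported along paths of regular values.
\end{theo}

The critical values need not be distinct: attaching one $2$-cell to the fibre
for each critical point gives a contractible space in any case.

\begin{lem}\label{conn}
The set $Z^\circ$ is connected.
\end{lem}

\begin{proof}
As coordinates on $B\times\C^2$ we may take $p$, the lower-degree Taylor
coefficients of $F$ at $p$, and the lower-degree Taylor coefficients of $f$ at
$F(p)$. This change of coordinates is a polynomial automorphism. Since
$m,n\ge2$, the entries of the matrix $M=DF(p)$ and of the covector
$\ell=df(F(p))$ are among the new coordinates. The set $Z$ is given by
\[
\ell\ne0,\qquad\ell M=0 .
\]
It is therefore a vector bundle over $\C^2\setminus\{0\}$, hence a connected
complex manifold. Its Zariski open subset $Z^\circ$ is connected too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mono}]
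\emph{Independence.} As $b$ moves in a small ball in $B^\circ$, the critical
points move holomorphically and the distinct critical values never collide. An
isotopy of the $t$-plane that follows these values carries along all the paths
in the definition of $V(b,p)$, and the vanishing cycle varies continuously. So
$V(b,p)$ is locally constant on $Z^\circ$. By Lemma~\ref{conn} it is constant.

\emph{Invariance.} For $\sigma\in\G$ there is a linear map $\bar\sigma$ with
$F_0\circ\sigma=\bar\sigma\circ F_0$ and $f_0\circ\bar\sigma=f_0$. Put
\[
b^\sigma=(f\circ\bar\sigma^{-1},\ \bar\sigma\circ F\circ\sigma^{-1})\in B,
\qquad\text{so that}\qquad g_{b^\sigma}=g_b\circ\sigma^{-1}.
\]
This action fixes $0$ and preserves $U$, and $(b,p)\mapsto(b^\sigma,\sigma p)$
preserves $Z^\circ$. Hence $\sigma V=\sigma V(b,p)=V(b^\sigma,\sigma p)=V$.

\emph{The cycle $\gamma_0$.} For $0\le\epsilon\le1$ let
$b_\epsilon=(f_0+\epsilon u,F_0)$, so that
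\[
g_{b_\epsilon}=x^N+\epsilon x^n+y^N .
\]
A nonzero critical value equals $\epsilon u(1-1/m)$ with
$mu^{m-1}=-\epsilon<0$, so it is not a positive real number. The rotations
$\sigma_1,\sigma_2$ preserve $g_{b_\epsilon}$. Replacing $A$ in \eqref{cycle} by
the arc $\{x,y\ge0,\ g_{b_\epsilon}=t\}$ therefore gives a continuous family of
cycles $\Gamma_{\epsilon,t}$ in regular fibres, for all $t>0$, with
$\Gamma_{0,1}=\gamma_0$. Fix $T>\max_\epsilon\rho(b_\epsilon)$. Then
$\Gamma_{1,T}$ represents $\gamma_0(b_1,T)$.

As $t\to0$, the cycle $\Gamma_{1,t}$ shrinks to the origin. This is an isolated
critical point of $g_{b_1}$, and it is a tangency point because
$d(f_0+u)=du$ at $F_0(0)=0$. Choose $\mathbb B$ and $t$ as in
Theorem~\ref{milnor}, so small that $d(f_0+u)$ has no zero on
$F_0(\overline{\mathbb B})$ and that $\Gamma_{1,t}\subset\mathbb B$. Take
$b\in B^\circ$ close to $b_1$. Then $T>\rho(b)$, the segment $[t,T]$ consists of
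regular values of $g_b$, and all critical points of $g_b$ in $\mathbb B$ are
nondegenerate tangency points. The cycle $\Gamma_{1,t}$ moves to a cycle in
$\mathbb B\cap g_b^{-1}(t)$. By Theorem~\ref{milnor} this is a combination of
vanishing cycles of those points, along paths which we may push off the other
critical values of $g_b$. Transport along $[t,T]$ turns it into $\gamma_0(b,T)$.
Hence $\gamma_0\in\sum_pV(b,p)=V$.
\end{proof}

\begin{rem}
It matters that monodromy is taken at a generic $b$. Suppose that
$F=(R(x),S(y))$, that $f=\phi(u)+\chi(v)$, and that $p$ is a nondegenerate
tangency point with $R'=0$ and $\phi'(R)\ne0$. The vanishing cycle of $p$ is
killed by push-forward under $(x,y)\mapsto(R(x),y)$. The kernel of this
push-forward is monodromy invariant and has rank $d^2-ad$, whereas $\ker F_*$
has the larger rank $d^2-a^2$. So for such $F$ the orbit of this cycle does not
generate $\ker F_*$, contrary to Theorem~1.2 in the arXiv version of \cite{Za}.
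The proof above does not depend on that statement.
\end{rem}

\end{document}
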